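\documentclass[aps,prd,onecolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Optimal multi-target quantum walk search on Johnson graph and other graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum walk can find a single target among the $N=\binom nk$ vertices of the Johnson graph $J(n,k)$ in optimal time. For several targets, the lackadaisical walk with the coin $\mathcal C_g$ has been observed numerically to succeed with high probability, while the known algorithms for arbitrary target sets exceed the square root of the classical hitting time $H$ by logarithmic factors. In this article we introduce a slowly turning coin $\mathcal C_\alpha$ that uses one extra qubit. We prove that it finds a target in $\bO(\sqrt H)$ steps, with any fixed success probability below one, for every arrangement of targets on every connected weighted graph. No logarithmic factor remains, and neither phase estimation nor amplitude amplification is used. On the Johnson graph, and for every pattern of targets, this walk comes arbitrarily close to the success probability of any local algorithm within a constant multiple of its running time. We also derive the running time and success probability of the $\mathcal C_g$ coin, and show that the worst-case time needed to find one of $M\le N/4$ targets on $J(n,k)$, $n\ge2k$, is of order $\sqrt{(N/M)\min\{k,\ln N/\ln(N/M)\}}$.
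\end{abstract}

\maketitle

\section{Introduction}\label{in}

The Johnson graph $J(n,k)$ \cite{bcn} has one vertex for each $k$-element subset of $\{1,\dots,n\}$, and two subsets are joined when they share $k-1$ elements. There are $N=\binom nk$ vertices, all of degree $d=k(n-k)$. The choices $k=1$ and $k=2$ give the complete graph and the triangular graph. Taking complements exchanges $k$ and $n-k$, so we assume $n\ge 2k$ throughout.

This graph entered quantum computing through the element distinctness algorithm \cite{amb}. Search for one target on it is well understood for fixed $k$, in continuous time \cite{wongj,tanac} and in discrete time \cite{tanad,rho,peng}. Two targets were treated in continuous time in ref.~\cite{lugao}, and controlled continuous-time walks find a target with certainty when the number of targets is known \cite{integral}. For coined walks, Giri \cite{giri} simulated the lackadaisical walk \cite{wongl} with the coin $\mathcal C_g$ of ref.~\cite{giricoin}. He found a high success probability for $M=1,3$ and $6$ targets on graphs with up to $1716$ vertices, and left the analytical running time and success probability as an open problem.

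In this paper we solve that problem, and then go further by determining how fast any local algorithm can search the Johnson graph for several targets. The main tool is a new coin, which improves the best known bound for multi-target search on general graphs.

Without a graph constraint, one of $M$ targets is found with $\Theta(\sqrt{N/M})$ queries \cite{grover,bbht}. On a graph, the natural benchmark is the mean time $H$ that a classical random walk needs to hit a target. Szegedy \cite{szegedy} showed that $\bO(\sqrt H)$ quantum steps detect whether a target exists. The same number of steps suffices to find a unique target \cite{tulsi,kmor,dh}.

Finding one of many targets has proved harder. The usual coins fail on exceptional configurations \cite{rivosh,prusis}, and the algorithm of ref.~\cite{kmor} is governed by an extended hitting time that can be far larger than $H$. Ambainis, Gily\'en, Jeffery and Kokainis \cite{agjk} obtained $\bO(\sqrt{H\log H\log\log H})$ steps for arbitrary targets, and Piddock \cite{piddock} obtained $\bO(\sqrt H\log^3M)$. The algorithms of refs.~\cite{agj,acnr} also carry logarithmic factors, and recent papers \cite{li,ramos} still quote the general bound in this form. A common source of the loss is that these algorithms must guess the scale of a coupling to the targets, and different groups of targets can require different scales.

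The coin $\mathcal C_\alpha$ avoids this guess. Its walk has an $M$-dimensional space of stationary states, which nearly contains the initial state when the angle $\alpha$ is small and shrinks onto the targets as $\alpha$ grows. The spectral gap and the rate at which this space turns are both bounded in terms of $\alpha$ alone. This gives $\bO(\sqrt H)$ steps on every graph (Theorem~\ref{main}), which to our knowledge is the first such bound for arbitrary target sets. It also removes the logarithmic factors from search with a general initial distribution \cite{belovs,agj,piddock} (Corollary~\ref{elec}). On the Johnson graph the walk is optimal pattern by pattern (Theorem~\ref{opt}). Theorem~\ref{cg} solves the $\mathcal C_g$ walk, and Theorem~\ref{worst} gives the exact order of the worst-case search time.

Several ingredients are borrowed. An extra qubit was added to a search walk by Tulsi \cite{tulsi}, and adiabatic search along a single eigenvector of a walk appears in ref.~\cite{kor}. Following an eigenspace by evolving for random times is due to Boixo, Knill and Somma \cite{bks}. Encoding the solution of a linear system as a null vector, and following it with a schedule adapted to the gap, comes from adiabatic linear system solvers \cite{sso,anlin,costa,cr}. Our lower bounds use the weighted overlap method of Li \cite{li}.

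Section~\ref{qw} introduces $\mathcal C_\alpha$ and proves the general bound. Section~\ref{qwj} treats optimality and the $\mathcal C_g$ coin on the Johnson graph. The results are applied to the complete graph in Section~\ref{com}, to the triangular graph in Section~\ref{tr} and to larger $k$ in Section~\ref{john}. Section~\ref{con} concludes.

\section{QW search on a weighted graph}\label{qw}

Take a finite connected graph with symmetric weights $c_{mm'}\ge0$, self-loops being allowed. Put $d_m=\sum_{m'}c_{mm'}$ and $W=\sum_md_m$. The classical walk moves from $m$ to $m'$ with probability $c_{mm'}/d_m$; every irreducible reversible Markov chain has this form. Let $\T$ be a set of $M\ge1$ targets, and let $\tau\ge0$ be the first time at which the classical walk is in $\T$. Expectations $\EE$ refer to a start from the stationary distribution $d_m/W$, and $\EE_m$ to a start from $m$. The hitting time is $H=\EE\tau$. For $0<w<1$ we also need
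\begin{equation}
\Gamma(w)=\EE\,\beta^{\tau},\qquad \beta=\frac{1-w^2}{1+w^2}.
\end{equation}
Since $1-\beta^\tau\le(1-\beta)\tau$, we have $\Gamma(w)\ge1-2w^2H$.

The quantum walker has a basis state $|m,m'\rangle$ whenever $c_{mm'}>0$. In this state it sits at $m$ and points to $m'$. The isometry $A$ from the vertex space, the Grover coin $C$ and the flip-flop shift $S$ are
\begin{equation}
A|m\rangle=\sum_{m'}\sqrt{\frac{c_{mm'}}{d_m}}\,|m,m'\rangle,\qquad
C=2AA^\dagger-I,\qquad S|m,m'\rangle=|m',m\rangle .
\end{equation}
The usual initial state is $|\psi_{in}\rangle=A|\psi_{vtx}\rangle$, where $|\psi_{vtx}\rangle=\sum_m\sqrt{d_m/W}|m\rangle$. With $S_\pm=(I\pm S)/2$ define
\begin{equation}
D=A^\dagger SA,\qquad L=A^\dagger S_-A=\frac{I-D}{2}.
\end{equation}
Then $D_{mm'}=c_{mm'}/\sqrt{d_md_{m'}}$, $0\le L\le I$ and $S|\psi_{in}\rangle=|\psi_{in}\rangle$. We write $P_\T$ for the projector on the targets in the vertex space, $P_\X$ for the projector on a subspace $\X$, and $P^\perp=I-P$. As in ref.~\cite{giri}, the success probability $p_s$ is the probability that the walker is finally found at a target.

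{\it $\mathcal C_\alpha$ coin}: Attach one qubit, with Pauli operators $X$ and $Z$. For $0<\alpha\le\pi/2$ put $w=\tan(\alpha/2)\in(0,1]$ and
\begin{equation}
R_\alpha=\cos\alpha\;C\otimes Z+\sin\alpha\;I\otimes X,\qquad
|\chi\rangle=\frac{|1\rangle-w|0\rangle}{\sqrt{1+w^2}} .
\end{equation}
The coin and the evolution operator are
\begin{equation}\label{coin}
\mathcal C_\alpha=R_\alpha\left(I-2AP_\T A^\dagger\otimes|\chi\rangle\langle\chi|\right),\qquad
\mathcal U_\alpha=(S\otimes Z)\,\mathcal C_\alpha .
\end{equation}
Like $\mathcal C_g$, this coin marks a target by changing the sign of just one of its coin states. One step costs a constant number of the usual update and check operations.

The search has two parameters, $0<w_0<1$ and an integer $\nu\ge1$.
\begin{enumerate}
\item Prepare $|\psi_{in}\rangle|0\rangle$.
\item For $j=0,1,2,\dots$, as long as $w_j=w_0(1+j/\nu)^2<1$, draw $t_j$ independently and uniformly from $\{0,\dots,\lceil3/w_j\rceil-1\}$ and apply $\mathcal U_\alpha^{t_j}$ with $\tan(\alpha/2)=w_j$.
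\item Apply $S\otimes|+\rangle\langle+|+I\otimes|-\rangle\langle-|$, where $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$, and measure the position.
\end{enumerate}

\begin{theorem}\label{main}
On every connected weighted graph and for every nonempty $\T$, the search takes at most $3(\nu+1)/w_0+1$ steps and
\begin{equation}
p_s\ge\Gamma(w_0)-20/\nu .
\end{equation}
In particular, let $h\ge\max\{1,H\}$ and $0<\epsilon<1$. The choice $w_0=\frac12\sqrt{\epsilon/h}$, $\nu=\lceil40/\epsilon\rceil$ gives $p_s\ge1-\epsilon$ in at most $253\,\epsilon^{-3/2}\sqrt h$ steps, from one copy of the initial state.
\end{theorem}

\begin{proof}
Stage $j$ takes fewer than $3/w_j$ steps, and $\sum_{j\ge0}(1+j/\nu)^{-2}\le\nu+1$. This proves the step count. The last assertion follows from the first and from $\Gamma(w)\ge1-2w^2H$. It remains to bound $p_s$.

{\it Stationary states}: The operator $R_\alpha$ is Hermitian and $R_\alpha^2=I$. Let $\X_0$ be its $+1$ eigenspace. Treating $C=+1$ and $C=-1$ separately shows that its $-1$ eigenspace is spanned by the vectors
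\begin{equation}\label{minus}
A|m\rangle\otimes|\chi\rangle\qquad\text{and}\qquad \xi\otimes(|0\rangle-w|1\rangle)\quad\text{with }A^\dagger\xi=0 .
\end{equation}
Hence $\mathcal C_\alpha$ is the reflection about a space $\X\supset\X_0$, and $\X^\perp$ is spanned by the vectors (\ref{minus}) with $m\notin\T$. The shift $S\otimes Z$ is the reflection about
\[
\Y=\{\psi_0|0\rangle+\psi_1|1\rangle:\ S\psi_0=\psi_0,\ S\psi_1=-\psi_1\}.
\]
Every vector of $V_w=\X\cap\Y$ is fixed by $\mathcal U_\alpha$. We denote the projector on $V_w$ by $P_w$.

By eq.~(\ref{minus}), a vector of $\Y$ lies in $\X$ exactly when (i) $\psi_0-w\psi_1=wAu$ for some vertex vector $u$, and (ii) $A^\dagger(w\psi_0-\psi_1)$ is supported on $\T$. Applying $S_\pm$ shows that (i) holds exactly when the vector equals
\begin{equation}
B_wu=w\,S_+Au\,|0\rangle-S_-Au\,|1\rangle .
\end{equation}
The maps $B_w$ satisfy
\begin{equation}\label{gram}
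B_w^\dagger B_{w'}=ww'(I-L)+L,\qquad G_w:=B_w^\dagger B_w=w^2(I-L)+L\ge w^2I .
\end{equation}
The vector in (ii) is $G_wu$. Therefore
\begin{equation}\label{V}
V_w=\{B_wG_w^{-1}z:\ z\text{ supported on }\T\},\qquad\dim V_w=M .
\end{equation}

{\it Gap}: Put $\gamma=\sin(\alpha/2)=w/\sqrt{1+w^2}\ge2w/3$. As $C$ and $S$ are unitary, $\|(\cos\alpha\,C-S)\psi\|\ge(1-\cos\alpha)\|\psi\|$. Since $X$ and $Z$ anticommute,
\[
(R_\alpha-S\otimes Z)^2=(\cos\alpha\,C-S)^2\otimes I+\sin^2\alpha\ \ge\ (1-\cos\alpha)^2+\sin^2\alpha=4\gamma^2 .
\]
This says that $(P_{\X_0}-P_\Y)^2\ge\gamma^2$. Because $\X\supset\X_0$, it follows that
\begin{equation}\label{two}
\|P_\X\psi\|\ge\gamma\|\psi\|\quad(\psi\in\Y^\perp),\qquad
\|P_\Y\xi\|\ge\gamma\|\xi\|\quad(\xi\in\X^\perp).
\end{equation}
Now use the identity
\[
(P_\X-P_\Y)^2=P_\Y^\perp P_\X P_\Y^\perp+P_\Y P_\X^\perp P_\Y .
\]
By eq.~(\ref{two}), the first term is at least $\gamma^2$ on $\Y^\perp$. The second term has the same nonzero eigenvalues as $P_\X^\perp P_\Y P_\X^\perp$, which are at least $\gamma^2$ by eq.~(\ref{two}), and its kernel within $\Y$ is $V_w$. Consequently, for every target set,
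\begin{equation}\label{gap}
\|(I-\mathcal U_\alpha)\psi\|=2\|(P_\X-P_\Y)\psi\|\ge\tfrac43w\|\psi\|\qquad(\psi\perp V_w).
\end{equation}

{\it Turning rate}: Let $w\le w'\le1$, and put $\Psi_w=B_wG_w^{-1}z$ for a fixed $z$ supported on $\T$. Then $\|\Psi_w\|^2=\langle z|G_w^{-1}|z\rangle$. All operators in eq.~(\ref{gram}) are functions of $L$ and commute. Using also $w'^2(I-L)\le G_{w'}$, we get
\begin{align*}
\|\Psi_w-\Psi_{w'}\|^2&=\langle z|(G_w+G_{w'}-2B_w^\dagger B_{w'})G_w^{-1}G_{w'}^{-1}|z\rangle\\
&=(w'-w)^2\langle z|(I-L)G_{w'}^{-1}G_w^{-1}|z\rangle\le(1-w/w')^2\|\Psi_w\|^2 .
\end{align*}
By eq.~(\ref{V}) this gives
\begin{equation}\label{turn}
\|P_{w'}P_w^\perp\|=\|P_{w'}^\perp P_w\|\le1-w/w' .
\end{equation}
The two norms agree because the spaces have equal dimension, so that each norm is the sine of the largest principal angle.

{\it End points}: At $w=1$ we have $G_1=I$, and $V_1$ consists of the vectors $(Az|-\rangle+SAz|+\rangle)/\sqrt2$ with $z$ supported on $\T$. The last operation of the search maps such a vector to $Az|0\rangle$, which sits entirely on the targets. A state $\psi$ reached before that operation therefore succeeds with probability at least $\|P_1\psi\|^2$.

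For the other end, let $\mathcal N$ be the space of vertex vectors that vanish on $\T$. Since $\langle B_wu'|B_wu\rangle=\langle u'|G_wu\rangle$, the space $V_w$ is the orthogonal complement of $B_w\mathcal N$ in the range of $B_w$. Thus
\begin{equation}\label{diff}
\|P_w\psi\|^2=\|P_{\mathrm{ran}B_w}\psi\|^2-\|P_{B_w\mathcal N}\psi\|^2 .
\end{equation}
Take $\psi=|\psi_{in}\rangle|0\rangle=B_w|\psi_{vtx}\rangle/w$. The first term is $1$, and $B_w^\dagger\psi=w|\psi_{vtx}\rangle$. Let a hat denote deletion of the rows and columns of the targets. We have $G_w=\frac12(1+w^2)(I-\beta D)$ and $\langle\hat\psi_{vtx}|\hat D^t|\hat\psi_{vtx}\rangle=\Pr(\tau>t)$. The second term is therefore
\[
w^2\langle\hat\psi_{vtx}|(\hat G_w)^{-1}|\hat\psi_{vtx}\rangle=(1-\beta)\sum_{t\ge0}\beta^t\Pr(\tau>t)=1-\Gamma(w),
\]
and so
\begin{equation}\label{start}
\big\|P_w|\psi_{in}\rangle|0\rangle\big\|^2=\Gamma(w).
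\end{equation}

{\it Transport}: Let the stages be $j=0,\dots,j_*-1$, set $w_{j_*}=1$, and write $\Pi_j=P_{w_j}$. For $1\le j\le j_*$,
\[
1-\frac{w_{j-1}}{w_j}\le1-\Big(1-\frac1{\nu+j}\Big)^2\le\delta_j:=\frac2{\nu+j}\le 1 .
\]
Let $\Phi_j$ be the average of the operator $\mathcal U_\alpha^{t_j}$ of stage $j$. It commutes with $\Pi_j$ and is the identity on $V_{w_j}$. Summing a geometric series and using eq.~(\ref{gap}),
\[
\|\Phi_j\Pi_j^\perp\|\le\frac{2}{\lceil3/w_j\rceil\cdot\frac43w_j}\le\frac12 .
\]
Start from any unit vector $\phi_{-1}=\psi$ and put $\phi_j=\Phi_j\phi_{j-1}$. By independence, $\phi_j$ is the mean state vector after stage $j$, and $\|\phi_j\|\le1$. Define $a_j=\|\Pi_j\phi_{j-1}\|$ and $b_j=\|\Pi_j^\perp\phi_j\|$. Then $a_j=\|\Pi_j\phi_j\|$ for $j<j_*$, and $p_s\ge a_{j_*}^2$ by convexity of the squared norm.

We have $b_0\le\frac12$. Splitting $\phi_{j-1}$ with $\Pi_{j-1}$ and applying eq.~(\ref{turn}) gives
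\[
b_j\le\tfrac12(b_{j-1}+\delta_j),\qquad
a_j\ge\sqrt{1-\delta_j^2}\;a_{j-1}-\delta_jb_{j-1}\ge a_{j-1}-\delta_j^2-\delta_jb_{j-1}.
\]
The first recursion yields $b_{j-1}\le2^{-j}+\sum_{1\le i<j}2^{i-j}\delta_i$. As $\delta_j$ decreases, $\sum_j\delta_jb_{j-1}\le\delta_1+\sum_i\delta_i^2$. Hence
\[
a_0-a_{j_*}\le\delta_1+2\sum_{j\ge1}\delta_j^2\le\frac2\nu+\frac8\nu .
\]
Since $a_0+a_{j_*}\le2$, we conclude that
\begin{equation}\label{trans}
p_s\ge\|P_{w_0}\psi\|^2-20/\nu .
\end{equation}
Together with eq.~(\ref{start}), this proves the theorem.
\end{proof}

Neither $M$ nor $H$ has to be known. Run the search with $\epsilon=1/4$ and $h=1,4,16,\dots$ until a target is seen. The cost doubles from one run to the next, and each run with $h\ge H$ fails with probability at most $1/4$. On average this takes $\bO(\sqrt{H+1})$ steps and $\bO(\log(H+2))$ initial states.

Self-loops allow a start from any distribution $\sigma$, for example from a single vertex. Let $R$ be the effective resistance between $\sigma$ and $\T$ \cite{belovs}. By Dirichlet's principle, it is the least number such that
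\begin{equation}\label{res}
\Big|\sum_m\sigma_mv_m\Big|^2\le R\sum_{\{m,m'\}}c_{mm'}|v_m-v_{m'}|^2\qquad\text{whenever $v$ vanishes on }\T .
\end{equation}

\begin{corollary}\label{elec}
Take a graph without loops, $h\ge\max\{1,WR\}$ and $0<\epsilon<1$. Add a loop of weight $\lambda W\sigma_m$ at each vertex $m$, where $\lambda=3/\epsilon$. Started from $\psi=\sum_m\sqrt{\sigma_m}|m,m\rangle|0\rangle$, the search reaches $p_s\ge1-\epsilon$ in $\bO(\epsilon^{-2}\sqrt h)$ steps.
\end{corollary}

\begin{proof}
All operators and states now refer to the graph with loops, which has degrees $d'_m$ and total weight $W'=(1+\lambda)W$. The first term of eq.~(\ref{diff}) is at least the squared overlap of $\psi$ with $|\psi_{in}\rangle|0\rangle$, which is $\lambda/(1+\lambda)$. For $u\in\mathcal N$ write $u_m=\sqrt{d'_m/W'}\,v_m$. Then
\[
|\langle\psi|B_wu\rangle|^2=\frac{w^2\lambda}{1+\lambda}\Big|\sum_m\sigma_mv_m\Big|^2,\qquad
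\|B_wu\|^2\ge\|S_-Au\|^2=\frac1{2W'}\sum_{\{m,m'\}}c_{mm'}|v_m-v_{m'}|^2 .
\]
By eq.~(\ref{res}), the second term of eq.~(\ref{diff}) is at most $2w^2\lambda WR$. Now use eq.~(\ref{trans}) with $w_0^2=\epsilon^2/(18h)$ and $\nu=\lceil60/\epsilon\rceil$.
\end{proof}

\section{QW search on Johnson graph}\label{qwj}

From here on the edges have unit weight, and $D$ is the transition matrix of the classical walk. We write $\mu=M/N$, and $\bar f$ for the mean of a function $f$ over the vertices. The Laplacian is $\Lap=d(I-D)$. For real $f$, the energy $\mathcal E(f)=\overline{f\,(I-D)f}$ is half the mean of $(f(m)-f(m'))^2$ over the edges. On $J(n,k)$ the smallest nonzero eigenvalue of $\Lap$ is $n$, and the permutations of the $n$ elements act transitively on vertices and on edges \cite{bcn}.

{\it Optimality}: We compare $\mathcal C_\alpha$ with all local algorithms \cite{aa,li}. Such an algorithm works in a space $\bigoplus_m\mathcal H_m$, with any finite amount of memory at each vertex, and starts from a state independent of the targets. A step is a target-independent unitary $U$ whose blocks $U_{mm'}$ vanish unless $m$ and $m'$ are equal or adjacent. A query applies an arbitrary unitary within $\mathcal H_m$ at each target $m$ and the identity elsewhere. Queries are free. All coined searches in this article are of this kind. The algorithm may know the pattern $\T$, but the actual targets are $g\T$ for a hidden, uniformly random symmetry $g$.

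\begin{theorem}\label{opt}
Let $g$ be drawn from a group of automorphisms that is transitive on the vertices and on the edges of a connected graph. A local algorithm with at most $t\ge1$ steps ends on a target with probability
\begin{equation}
p\le\Gamma(w)+6tw\qquad\text{for every }0<w\le1/3 .
\end{equation}
Hence, for every pattern $\T$ and $0<\epsilon<1$, the $\mathcal C_\alpha$ search reaches $p_s\ge p-\epsilon$ in $\bO(t/\epsilon^2)$ steps.
\end{theorem}

Li \cite{li} introduced the method used below. He applied it to one target on symmetric graphs, including a sharpened bound for edge-transitive graphs, and to translated target sets on the torus, allowing a general final measurement. Here it is applied to arbitrary patterns, with a weight chosen to match eq.~(\ref{start}).

\begin{proof}
We first show that every real $f$ vanishing on $\T$ obeys
\begin{equation}\label{lower}
\bar f\le\sqrt{\overline{f^2}\,(1-p)}+2t\sqrt{\mathcal E(f)} .
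\end{equation}
The right side is concave in $p$, so we may fix any classical random choices of the algorithm. Let $F_g$ multiply $\mathcal H_m$ by $f(g^{-1}m)$. Let $\eta_g$ be the current state of the algorithm, and let $\eta$ be its state when all queries are omitted. We follow $\Omega=\EE_g\langle\eta|F_g|\eta_g\rangle$.

Initially $\Omega=\bar f$, by vertex transitivity. A query leaves $F_g\eta_g$ unchanged. A step $U$ changes $\Omega$ by $\EE_g\langle[F_g,U]\eta|U\eta_g\rangle$. Expanding both sides verifies that
\[
\|[F_g,U]\eta\|^2=\mathrm{Re}\,\langle U\eta|[F_g,[F_g,U]]\eta\rangle .
\]
The double commutator has blocks $(f(g^{-1}m)-f(g^{-1}m'))^2U_{mm'}$. By edge transitivity its average is $2\mathcal E(f)(U-U_0)$, where $U_0=\bigoplus_mU_{mm}$ has norm at most one. So $\EE_g\|[F_g,U]\eta\|^2\le4\mathcal E(f)$, and one step moves $\Omega$ by at most $2\sqrt{\mathcal E(f)}$. At the end, $F_g\eta$ vanishes on the targets and $\EE_g\|F_g\eta\|^2=\overline{f^2}$. The Cauchy--Schwarz inequality gives $|\Omega|^2\le\overline{f^2}(1-p)$, which proves eq.~(\ref{lower}).

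Now take $f(m)=1-\EE_m\beta^\tau\in[0,1]$, so that $\overline{f^2}\le\bar f=1-\Gamma(w)$. We may assume $\bar f>0$. Outside $\T$ we have $1-f=\beta D(1-f)$, and hence
\[
\mathcal E(f)=\frac{1-\beta}\beta\,\overline{f(1-f)}\le\frac{2w^2}{1-w^2}\,\bar f\le\frac94w^2\bar f .
\]
Equation (\ref{lower}) becomes $\sqrt{1-\Gamma(w)}-\sqrt{1-p}\le3tw$. Multiplying by the sum of the two roots, which is at most $2$, gives the bound on $p$. The last claim is Theorem~\ref{main} with $w_0=\epsilon/(12t)$ and $\nu=\lceil40/\epsilon\rceil$.
\end{proof}

{\it Hitting time}: On $J(n,k)$, call a number $\kappa\ge\mu/n$ admissible for $\T$ if
\begin{equation}\label{kappa}
\|P_\T v\|^2\le\kappa\,\langle v|\Lap|v\rangle\qquad\text{for all real }v\perp\psi_{vtx}.
\end{equation}
The value $\kappa=1/n$ is always admissible. The function $f(m)=\EE_m\tau$ vanishes on $\T$ and satisfies $(I-D)f=1$ elsewhere, so $\bar f=\mathcal E(f)=H$. Inserting $v=f-H$ in eq.~(\ref{kappa}) gives $MH^2\le\kappa NdH$, that is,
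\begin{equation}\label{hit}
H\le d\kappa\,N/M .
\end{equation}

{\it $\mathcal C_g$ coin}: Add a loop of weight $l>0$ to every vertex of $J(n,k)$. For the rest of this section $A$, $C$, $S$ and $\psi_{in}$ refer to the graph with loops, while $\Lap$ is unchanged. The coin of refs.~\cite{giri,giricoin} is $\mathcal C_g=CQ$, where $Q$ changes the sign of the loop states $|m,m\rangle$ with $m\in\T$. For small $l\kappa$ this walk performs a Grover rotation onto the target loops.

\begin{theorem}\label{cg}
Let $\kappa$ be admissible, and suppose that $x=2l\kappa\le1/4$. Put $y=l\mu/(d+l)$. There are an angle $\theta=2\sqrt y\,(1+\bO(x))$ and a unit vector $b$ supported on the target loops such that, for all $t\ge0$,
\begin{equation}\label{rot}
\big\|(S\mathcal C_g)^t\psi_{in}-\cos(t\theta)\,\psi_{in}-\sin(t\theta)\,b\big\|=\bO(\sqrt x).
\end{equation}
In particular,
\begin{equation}\label{time}
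p_s=1-\bO(x)\qquad\text{at}\qquad t=\left\lfloor\frac\pi4\sqrt{\frac{N(d+l)}{Ml}}\right\rfloor .
\end{equation}
The implied constants are absolute.
\end{theorem}

\begin{proof}
Let $\phi=c\,\psi_{vtx}+v$, with $c\ge0$ and $v\perp\psi_{vtx}$, be a real normalized ground state of $\Lap+2lP_\T$. Its energy $E$ is positive, and the trial vector $\psi_{vtx}$ gives $E\le2l\mu\le nx$. Define $q$ and $e$ by
\[
2l\|P_\T\phi\|^2=qE,\qquad e=\langle v|\Lap|v\rangle=(1-q)E .
\]
Take the inner product of the eigenvalue equation with $v$. Using $\|v\|^2\le e/n$ and eq.~(\ref{kappa}),
\[
(1-x)e\le e-E\|v\|^2=-2l\langle v|P_\T|\phi\rangle\le2l\sqrt{\kappa e}\,\|P_\T\phi\|\le\sqrt{xeE}.
\]
Hence $1-q\le x/(1-x)^2$ and $\|v\|^2\le x^2/(1-x)^2$. Moreover,
\[
c\sqrt\mu\le\|P_\T\phi\|+\|P_\T v\|\le\sqrt{\frac{qE}{2l}}+\sqrt{\kappa(1-q)E}\le\sqrt{\frac{(1+x)E}{2l}},
\]
so that $E=2l\mu(1-\bO(x))$. Define $\theta\in(0,\pi)$ by $\sin^2(\theta/2)=E/(2(d+l))\le y$. Since $d\ge n/2$ and $\mu\le n\kappa$, we have $y\le x$. Thus $\theta=2\sqrt y(1+\bO(x))$.

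We now use Szegedy's spectral correspondence \cite{szegedy}. The operator $S'=QS=SQ$ is a reflection, and
\[
(S\mathcal C_g)^t=Q(S'C)^tQ,\qquad A^\dagger S'A=I-\frac{\Lap+2lP_\T}{d+l}.
\]
Therefore $A^\dagger S'A\phi=\cos\theta\,\phi$, and the vectors
\[
\zeta_+=\frac{(I+S')A\phi}{2\cos(\theta/2)},\qquad \zeta_-=\frac{(I-S')A\phi}{2\sin(\theta/2)}
\]
are orthonormal, with $A^\dagger\zeta_+=\cos(\theta/2)\phi$ and $A^\dagger\zeta_-=\sin(\theta/2)\phi$. On their span, $C$ reflects about $A\phi$ and $S'$ reflects about $\zeta_+$. This gives
\[
(S'C)^t\zeta_+=\cos(t\theta)\,\zeta_+-\sin(t\theta)\,\zeta_- .
\]
We have $\langle\psi_{in}|\zeta_+\rangle=c\cos(\theta/2)=1-\bO(x)$ and $\|Q\psi_{in}-\psi_{in}\|=2\sqrt y$. So $\zeta_+$, $\psi_{in}$ and $Q\psi_{in}$ lie within $\bO(\sqrt x)$ of one another. On the target loops $S'=-1$, and the squared norm of $\zeta_-$ there is
\[
\frac{l\,\|P_\T\phi\|^2}{(d+l)\sin^2(\theta/2)}=q=1-\bO(x).
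\]
Let $b$ be this component, normalized. Then $\|\zeta_--b\|=\bO(\sqrt x)$ and $Qb=-b$, which proves eq.~(\ref{rot}). At the time (\ref{time}) we have $t\theta=\pi/2+\bO(\sqrt x)$, so the part of the state outside the targets has norm $\bO(\sqrt x)$.
\end{proof}

With $\kappa=1/n$, the failure probability is $\bO(l/n)$ for all $k$, all $M$ and all arrangements. For large $n$ this proves the behavior observed in ref.~\cite{giri}. It also shows the price of the constant loop weights used there. By eq.~(\ref{rot}), $\sqrt{p_s}\le\sqrt\mu+t\theta+\bO(\sqrt x)$ at all times. For constant $l$, large $n$ and $M\ll N$, a constant success probability therefore requires of order $\sqrt{dN/M}$ steps.

\section{Complete graph}\label{com}

For $k=1$ we have $N=n$ and $d=N-1$, and all arrangements of $M$ targets are equivalent.

{\it $\mathcal C_\alpha$ coin}: From a non-target vertex, a classical step hits a target with probability $M/(N-1)$. So $H=(1-\mu)(N-1)/M$, and Theorem~\ref{main} gives the Grover time $\bO(\sqrt{N/M})$.

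{\it $\mathcal C_g$ coin}: Here $x=2l/N$. A constant $l$ leads to a running time of order $N/\sqrt M$, which is no better than the classical walk. The weight $l=\epsilon d$ gives $p_s=1-\bO(\epsilon)$ after $\lfloor\frac\pi4\sqrt{(1+1/\epsilon)N/M}\rfloor$ steps.

\section{Triangular graph}\label{tr}

For $k=2$ we have $N=n(n-1)/2$ and $d=2(n-2)$, and the arrangement of the targets begins to matter.

{\it $\mathcal C_\alpha$ coin}: Equation (\ref{hit}) gives $H\le2N/M$, so every arrangement is found in $\bO(\sqrt{N/M})$ steps. The constant $2$ is asymptotically attained by the $n-1$ pairs that contain a fixed element, for which $H=(n-2)^2/n$ and $2N/M=n$.

{\it $\mathcal C_g$ coin}: Here $x=2l/n$. The weight $l=\epsilon d$ gives $x\le4\epsilon$, so the running time and the estimate of $p_s$ for the complete graph hold again, for every arrangement.

\section{Johnson graph $J(n,k\ge3)$}\label{john}

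The value $\kappa=1/n$ gives $H\le kN/M$. This is enough for fixed $k$, but it is not sharp when $k$ grows with $n$. The correct factor is
\begin{equation}
\Lambda=\min\left\{k,\ \frac{\ln N}{\ln(N/M)}\right\}.
\end{equation}
The following theorem also covers $k=1$ and $2$.

\begin{theorem}\label{worst}
Let $n\ge2k$, $1\le M\le N/4$ and $0<\epsilon<1$.

(a) Every set of $M$ targets has $H\le7\Lambda N/M$. The $\mathcal C_\alpha$ coin thus reaches $p_s\ge1-\epsilon$ in $\bO(\epsilon^{-3/2}\sqrt{\Lambda N/M})$ steps.

(b) For every set of $M$ targets, the $\mathcal C_g$ coin with $l=\epsilon d/\Lambda$ reaches $p_s=1-\bO(\epsilon)$ after $\lfloor\frac\pi4\sqrt{(1+\Lambda/\epsilon)N/M}\rfloor$ steps.

(c) Let the pattern consist of the first $M$ vertices in lexicographic order, hidden by a random permutation of the $n$ elements. Every local algorithm that ends on a target with probability at least $3/4$ takes at least $\frac1{50}\sqrt{\Lambda N/M}$ steps.
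\end{theorem}

\begin{proof}
Parts (a) and (b) follow from eq.~(\ref{hit}), Theorems~\ref{main} and \ref{cg}, and $d\le nk$, once we show that $\kappa=7\Lambda/(nk)$ is admissible. In (b) this gives $x\le14\epsilon$, and the claim is trivial unless $\epsilon$ is small. Admissibility is clear if $\Lambda=k$, so let $\Lambda=\ln N/\ln(1/\mu)$. Since $\ln N\ge k\ln(n/k)\ge k\ln2$, we have $n\kappa\ge1/\ln(1/\mu)\ge\mu$.

We use the logarithmic Sobolev inequality of Lee and Yau \cite{leeyau}, with the constant in the main theorem of ref.~\cite{salez}. For every real $v$ on $J(n,k)$,
\[
\mathrm{Ent}(v^2):=\overline{v^2\ln v^2}-\overline{v^2}\,\ln\overline{v^2}\le\frac4{\ln2}\,\frac{\ln(n/k)}n\;\overline{v\,\Lap v}.
\]
The Gibbs variational principle gives $\overline{v^2\varphi}\le\mathrm{Ent}(v^2)+\overline{v^2}\,\ln\overline{\exp\varphi}$ for any real function $\varphi$. Let $\varphi$ equal $\ln(1/\mu)$ on $\T$ and $0$ elsewhere, so that $\overline{\exp\varphi}\le2$. For $v\perp\psi_{vtx}$ we have $\overline{v^2}\le\overline{v\,\Lap v}/n$, and so
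\[
\ln(1/\mu)\,\|P_\T v\|^2\le\frac1n\Big(\frac{4\ln(n/k)}{\ln2}+\ln2\Big)\langle v|\Lap|v\rangle\le\frac{7\ln N}{nk}\,\langle v|\Lap|v\rangle .
\]
This is eq.~(\ref{kappa}).

For (c), let $r$ be the least positive integer with $\binom{n-r}{k-r}\le M$. Then $r\le k$ and $M<\binom{n-r+1}{k-r+1}$. If $r\ge2$, this gives $N/M\ge(n/k)^{r-1}\ge(n/k)^{r/2}$. Also $\ln N\le k(1+\ln(n/k))\le\frac52k\ln(n/k)$. Hence $\Lambda\le5k/r$, which holds trivially for $r=1$ as well.

Let $\T_s$ consist of the vertices that contain all of $1,\dots,r-1$ and at least one of $r,\dots,r+s-1$. These sets are initial segments of the lexicographic order. Their sizes grow from $|\T_0|=0$ to $\binom{n-r+1}{k-r+1}$, in increments of at most $\binom{n-r}{k-r}\le M$. So some $\T_s$ contains $\T$ and has at most $2M$ vertices.

Each vertex of $\T_s$ has $r$ elements that guarantee its membership, and an edge can leave $\T_s$ only by removing one of them. At most $2Mr(n-k)$ edges therefore leave $\T_s$. Let $f$ be $0$ on $\T_s$ and $1$ elsewhere. Then
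\[
\overline{f^2}=\bar f\ge\frac12,\qquad \mathcal E(f)\le\frac{2Mr(n-k)}{Nd}=\frac{2\mu r}k\le\frac{10\mu}\Lambda .
\]
For $p\ge3/4$, eq.~(\ref{lower}) gives
\[
2t\sqrt{10\mu/\Lambda}\ \ge\ \bar f-\tfrac12\sqrt{\bar f}\ \ge\ \tfrac12-\tfrac1{2\sqrt2},
\]
and (c) follows.
\end{proof}

The Grover time is thus available for all arrangements when $k$ is fixed, or when $M\le N^{1-\delta}$ for a fixed $\delta>0$. It is not available in general. For $n=2k$ and $N/M\approx k$, an extra factor of order $\sqrt{k/\ln k}$ cannot be avoided. The lexicographic patterns, which were chosen in ref.~\cite{giri} for convenience, are the hardest ones up to a constant factor.

\section{Conclusions}\label{con}

For a quantum walk started from the stationary state, $\bO(\sqrt H)$ steps were known to detect the presence of targets, whereas the general algorithms for finding one of them lost logarithmic factors. The $\mathcal C_\alpha$ coin removes this loss on every weighted graph. It needs one extra qubit, a slowly turning coin and a single measurement at the end. On graphs that are transitive on vertices and edges, such as Johnson graphs, hypercubes and square tori, it matches the success probability of every local algorithm on every pattern to within $\epsilon$, in $\bO(\epsilon^{-2})$ times as many steps.

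On $J(n,k)$ the worst-case search time for $M\le N/4$ targets is $\Theta(\sqrt{\Lambda N/M})$. The $\mathcal C_g$ coin also attains this order, provided that $M$ is known and the loop weight is a small multiple of $d/\Lambda$ rather than a constant.

We have not optimized the constants, and we do not claim that $\mathcal C_\alpha$ is faster than $\mathcal C_g$ on graphs as small as those simulated in ref.~\cite{giri}. It would be interesting to find the best constants, and to decide whether a time-independent walk can reach $\bO(\sqrt H)$ for all target sets, as conjectured for interpolated walks in ref.~\cite{agjk}.

\vspace{0.5cm}
Data availability statement: All results are analytical, and no data were generated.

\end{document}
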